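\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Span}{\mathrm{span}}

\title[Eigenvalue coincidences and $K$-orbits]{Eigenvalue coincidences and $K$-orbits:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg(l)$ be the variety of complex $n\times n$ matrices having exactly $l$ eigenvalues, with multiplicity, in common with their upper left corner of size $n-1$. Colarusso and Evens proved that its irreducible components correspond to the $GL(n-1,\C)$-orbits of codimension $l$ in the flag variety. We give a short, self-contained proof. We use Cramer's rule to show that the number of common eigenvalues is the largest codimension of an orbit containing a flag stabilized by the matrix, and we use regular nilpotent matrices to separate the components. No flatness theorem is needed.
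\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$ and put $\fg=\fgl(n,\C)$. Deleting the last row and column of $x\in\fg$ leaves a matrix $x_{n-1}$. For $0\le l\le n-1$, write $\fg(l)$ for the set of those $x$ which have exactly $l$ eigenvalues in common with $x_{n-1}$. Multiplicities are counted, so $l$ is the degree of the greatest common divisor of the two characteristic polynomials. Colarusso and Evens \cite{CE} described the irreducible components of $\fg(l)$ in terms of the flag variety $\B$ of $\fg$. The purpose of this paper is to prove their theorem by elementary means.

To state it, let $K=GL(n-1,\C)\times GL(1,\C)$, the subgroup of $GL(n,\C)$ fixed by the involution $\theta$ of conjugation by $\mathrm{diag}[1,\dots,1,-1]$. Let $\B_{n-1}$ be the flag variety of $\fgl(n-1,\C)$. To a $K$-orbit $Q=K\cdot\fb$ in $\B$ we attach its length and a subset of $\fg$:
\[
l(Q)=\dim Q-\dim\B_{n-1},\qquad Y_Q=\Ad(K)\fb .
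\]
The codimension of $Q$ in $\B$ is then $n-1-l(Q)$.

\begin{thm}[{\cite[Theorem 1.1]{CE}}]\label{thm:main}
For $0\le l\le n-1$,
\begin{equation}\label{eq:main}
\fg(l)=\bigcup_{l(Q)=n-1-l} Y_Q\cap\fg(l).
\end{equation}
The $l+1$ sets on the right are distinct, and they are the irreducible components of $\fg(l)$.
\end{thm}

Our proof rests on the formula
\begin{equation}\label{eq:min}
\min\{\,l(Q): x\in Y_Q\,\}=n-1-l\qquad\text{for all } x\in\fg(l).
\end{equation}
Let $W$ be the smallest $x$-stable subspace containing the last basis vector, and let $U$ be the largest $x$-stable subspace of $W$ on which the last coordinate vanishes. Cramer's rule gives $\dim W/U=n-l$, and any $x$-stable flag through $U$ and $W$ attains the minimum in (\ref{eq:min}). The theorem then follows because $\B$ is projective and a regular nilpotent matrix stabilizes only one flag. The refinements in \cite[Corollary 1.2, Theorem 3.7, Corollary 3.8]{CE} are also easy to recover. They involve the sets $\fg(\ge l)=\bigcup_{k\ge l}\fg(k)$ and the $\theta$-stable parabolic subalgebras $\fp_{i,j}$, $1\le i\le j\le n$, defined by (\ref{eq:partial}) below.

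\begin{cor}\label{cor:parabolic}
The irreducible components of $\fg(\ge l)$ are the $l+1$ sets $\Ad(K)\fp_{i,j}$ with $j-i=n-1-l$. Each has dimension $n^2-l$, and their intersections with $\fg(l)$ are the irreducible components of $\fg(l)$. In particular, every element of $\fg(l)$ has a $K$-conjugate in one of these $\fp_{i,j}$, which are Borel subalgebras when $l=n-1$.
\end{cor}

The only earlier proof of Theorem \ref{thm:main} known to us is the original one. It uses conormal bundles in $T^*(\B\times\B_{n-1})$ to show that a partial version of the Kostant--Wallach map \cite{KW} is flat. Flatness makes $\fg(l)$ equidimensional and allows a reduction to the case where $x_{n-1}$ is regular semisimple. A matrix calculation and dimension counts for $Y_Q$ and $\Ad(K)\fp_{i,j}$ complete the argument. In \cite{CE2}, Colarusso and Evens prove an orthogonal analogue and observe that flatness can also be deduced from a theorem of Knop. Formula (\ref{eq:min}) is itself a consequence of \cite[Theorems 3.6 and 3.7]{CE}. Our contribution is to prove it first, directly and for every $x$, after which all of the steps just listed become unnecessary.

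The tools we use are classical. The space $W/U$ is Kalman's controllable and observable part of a linear system \cite{Kal}, and Lemma \ref{lem:cyclic} is a form of Kronecker's theorem on the rank of a Hankel matrix \cite[Chapter XV]{Gan}. Rallis and Schiffmann \cite{RS} used cyclic subspaces and Hankel matrices to study the closed orbits of essentially the same group action. The classification of $K$-orbits in Lemma \ref{lem:orbits} is well known \cite{MO,Yam,CEexp}, and the use of boundary orbits to show that $Y_Q\cap\fg(l)$ is closed comes from \cite{CE}. We include proofs of all these facts in the form we need.

\section{Preliminaries}

This section expresses both $l$ and $l(Q)$ through subspaces of $\C^n$. Let $e_1,\dots,e_n$ be the standard basis, let $f:\C^n\to\C$ be the last coordinate, and let $H=\ker f$.

\subsection{The cyclic subspace generated by $e_n$}

For $x\in\fg$, put
\[
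W_x=\C[x]e_n,\qquad U_x=\{v\in W_x : x^kv\in H \text{ for all } k\ge 0\}.
\]
Both subspaces are $x$-stable, and $U_x$ is the largest $x$-stable subspace of $W_x\cap H$.

\begin{lem}\label{lem:cyclic}
If $x\in\fg(l)$, then $\dim W_x/U_x=n-l$.
\end{lem}

\begin{proof}
Let $p=\det(t-x)$ and $q=\det(t-x_{n-1})$. By Cramer's rule, $q/p$ is the $(n,n)$ entry of $(t-x)^{-1}$. Hence, in $\C((t^{-1}))$,
\[
q/p=\sum_{k\ge 0} f(x^ke_n)\,t^{-k-1}.
\]
For $a\in\C[t]$ and $k\ge 0$, the coefficient of $t^{-k-1}$ in $aq/p$ is therefore $f(x^ka(x)e_n)$. So $a(x)e_n\in U_x$ if and only if $aq/p$ is a polynomial. The kernel of the surjection $\C[t]\to W_x/U_x$ given by $a\mapsto a(x)e_n$ is thus the ideal generated by $p/\gcd(p,q)$, a polynomial of degree $n-l$.
\end{proof}

\subsection{$K$-orbits}

We identify a Borel subalgebra with the flag $0=V_0\subset V_1\subset\dots\subset V_n=\C^n$ that it stabilizes. Then $x\in Y_Q$ if and only if $x$ stabilizes some flag in $Q$. The \emph{type} of a flag is the pair $(i,j)$ given by
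\[
i=\min\{k: V_k\not\subset H\},\qquad j=\min\{k: e_n\in V_k\}.
\]
It is $K$-invariant and satisfies $1\le i\le j\le n$. Let $Q_{i,j}\subset\B$ be the locally closed set of flags of type $(i,j)$.

\begin{lem}\label{lem:orbits}
The $K$-orbits on $\B$ are the sets $Q_{i,j}$ with $1\le i\le j\le n$, and $l(Q_{i,j})=j-i$. In particular, exactly $l+1$ orbits have length $n-1-l$.
\end{lem}

\begin{proof}
Intersecting a flag with $H$ and omitting the repeated term defines a $GL(H)$-equivariant morphism $Q_{i,j}\to\B_{n-1}$. Fix a flag $(E_k)$ in $H$. The flags which induce $(E_k)$ and whose type has first entry $i$ are those of the form
\begin{equation}\label{eq:fibre}
V_k=E_k\quad(k<i),\qquad V_k=E_{k-1}\oplus\C(e_n+h)\quad(k\ge i),
\end{equation}
where $h\in H$ is determined modulo $E_{i-1}$. For $k\ge i$, we have $e_n\in V_k$ if and only if $h\in E_{k-1}$. So the fibre of $Q_{i,j}$ over $(E_k)$ is identified with the following subset of $H/E_{i-1}$:
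\[
\{0\}\ \text{ if } j=i,\qquad (E_{j-1}/E_{i-1})\setminus(E_{j-2}/E_{i-1})\ \text{ if } j>i .
\]
This set has dimension $j-i$. It is a single orbit of the stabilizer of $(E_k)$ in $GL(H)$, which acts on $H/E_{i-1}$ through the full triangular group. Since $GL(H)\subset K$ is transitive on $\B_{n-1}$, the set $Q_{i,j}$ is a single $K$-orbit, of dimension $\dim\B_{n-1}+j-i$.
\end{proof}

\begin{lem}\label{lem:closure}
For every $K$-orbit $Q$, the set $Y_Q$ is irreducible, and
\[
\overline{Y_Q}\subset Y_Q\cup\bigcup_{l(Q')<l(Q)}Y_{Q'}.
\]
\end{lem}

\begin{proof}
For $\fb\in Q$, the set $Y_Q$ is the image of the irreducible variety $K\times\fb$ under a morphism. Since $\overline Q$ is projective, the closed set $\{(x,\fb')\in\fg\times\overline Q: x\in\fb'\}$ has closed image in $\fg$. This image is $\bigcup_{Q'\subset\overline Q}Y_{Q'}$, and every orbit in $\overline Q\setminus Q$ has smaller dimension than $Q$.
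\end{proof}

\section{The varieties $\fg(l)$}

We first establish formula (\ref{eq:min}) and then deduce the results stated in the introduction.

\begin{prop}\label{prop:min}
If $x\in\fg(l)$, then the least length of a $K$-orbit $Q$ with $x\in Y_Q$ is $n-1-l$.
\end{prop}

\begin{proof}
Suppose that $x$ stabilizes a flag $(V_k)$ of type $(i,j)$. Since $e_n\in V_j$ and $V_{i-1}\subset H$, we have $W_x\subset V_j$ and $W_x\cap V_{i-1}\subset U_x$. Thus $W_x/U_x$ is a subquotient of $V_j/V_{i-1}$, and
\[
j-i+1\ge\dim W_x/U_x .
\]
On the other hand, triangularizing $x$ on $U_x$, on $W_x/U_x$ and on $\C^n/W_x$ produces an $x$-stable flag having $U_x$ and $W_x$ among its terms. Its type satisfies $i-1\ge\dim U_x$ and $j\le\dim W_x$, so for this flag equality holds. The least value of $j-i$ is therefore $\dim W_x/U_x-1$. Now apply Lemmas \ref{lem:cyclic} and \ref{lem:orbits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
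Let $D$ be the union of the sets $Y_{Q'}$ with $l(Q')<n-1-l$. It is closed by Lemma \ref{lem:closure}. For $Q$ of length $n-1-l$, put $Z_Q=Y_Q\cap\fg(l)$. By Proposition \ref{prop:min}, the sets $Z_Q$ cover $\fg(l)$, the set $D$ does not meet $\fg(l)$, and
\begin{equation}\label{eq:ZQ}
Z_Q=Y_Q\setminus D .
\end{equation}
Since $\overline{Y_Q}\subset Y_Q\cup D$, the set $Z_Q$ equals $\overline{Y_Q}\cap\fg(l)$ and is closed in $\fg(l)$. By (\ref{eq:ZQ}) it is open in $Y_Q$, so it is irreducible provided that it is nonempty.

It remains to find a point of $Z_Q$ lying in no other $Z_{Q'}$. Choose a flag $V_k=\Span\{v_1,\dots,v_k\}$ in $Q$, and define $x_Q$ by $x_Qv_1=0$ and $x_Qv_k=v_{k-1}$ for $k>1$. As $x_Q$ is nilpotent, an $x_Q$-stable subspace of dimension $k$ is killed by $x_Q^k$, and so equals $\ker x_Q^k=V_k$. Hence $x_Q$ lies in $Y_Q$ and in no other $Y_{Q'}$. By (\ref{eq:ZQ}), it is the required point.
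\end{proof}

We turn to the parabolic description of the components. For $1\le i\le j\le n$, let $\fp_{i,j}$ be the stabilizer in $\fg$ of the partial flag with terms
\begin{equation}\label{eq:partial}
\Span\{e_1,\dots,e_k\}\quad(k<i),\qquad \Span\{e_1,\dots,e_{k-1},e_n\}\quad(j\le k\le n).
\end{equation}
These subspaces are preserved by the upper triangular Borel subgroup $B_K$ of $K$. So $\fp_{i,j}$ is $B_K$-stable, and in particular $\theta$-stable.

\begin{proof}[Proof of Corollary \ref{cor:parabolic}]
Keep the notation of the preceding proof. Let $j-i=n-1-l$, $Q=Q_{i,j}$ and $X=\Ad(K)\fp_{i,j}$. The set $X$ is irreducible, and it is closed because $\fp_{i,j}$ is $B_K$-stable and $K/B_K$ is projective.

Some flag in $Q$ refines (\ref{eq:partial}): in (\ref{eq:fibre}), take the standard flag of $H$, with $h=0$ if $j=i$ and $h=e_{j-1}$ if $j>i$. Moreover, each element of $\fp_{i,j}$ stabilizes some flag refining (\ref{eq:partial}), and the type $(i',j')$ of any such flag satisfies $i\le i'\le j'\le j$. These two observations give
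\begin{equation}\label{eq:sandwich}
Y_Q\subset X\subset Y_Q\cup D .
\end{equation}
Consequently $X\cap\fg(l)=Z_Q=X\setminus D$. This is a nonempty open subset of $X$, so $X=\overline{Z_Q}=\overline{Y_Q}$.

By Proposition \ref{prop:min}, $\fg(\ge l)$ is the union of the sets $Y_{Q_{i',j'}}$ with $j'-i'\le n-1-l$, so it contains $X$. Any such interval $[i',j']$ lies in an interval $[i,j]\subset[1,n]$ with $j-i=n-1-l$, and then
\[
Y_{Q_{i',j'}}\subset\Ad(K)\fp_{i',j'}\subset\Ad(K)\fp_{i,j}.
\]
Thus the $l+1$ closed irreducible sets $X$ cover $\fg(\ge l)$. None contains another, since this is true of their intersections with $\fg(l)$.

Finally, $\{(x,\fb)\in\fg\times Q: x\in\fb\}$ is a vector bundle over $Q$, so it is irreducible of dimension $(\dim\B-l)+\dim\fb=n^2-l$. It maps onto $Y_Q$, and the fibre over $x_Q$ is a single point. The theorem on the dimension of fibres gives $\dim X=n^2-l$.
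\end{proof}

\begin{rem}
Suppose that $x$ and $x_{n-1}$ are both nilpotent. Then $x\in\fg(n-1)$, so $x$ lies in the nilradical of a Borel subalgebra belonging to some $Q_{i,i}$. Such matrices therefore form a variety of dimension at most $\binom{n-1}{2}+\binom{n}{2}=(n-1)^2$. This is the estimate from which flatness is derived in \cite[Theorem 2.2 and Proposition 2.3]{CE}, so the starting point of the original proof becomes a consequence of Proposition \ref{prop:min}.
\end{rem}

\end{document}
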